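\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\title{A short proof of the variational principle\\ for generalized Navier-Stokes paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
\it Arnaudon, Cruzeiro and Fang [Ann. Sc. Norm. Super. Pisa 18 (2018), 1033--1060] showed that an incompressible Brownian semimartingale on a compact Riemannian manifold is critical for the mean kinetic energy exactly when it yields a DiPerna-Majda solution of the Navier-Stokes equation with the Ebin-Marsden Laplacian. We give a short proof of this theorem. Since the perturbations preserve volume, an integration by parts gives the drift of the perturbed path, and the theorem follows by expanding a square. The argument uses neither curvature nor It\^o calculus for maps between manifolds.
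\end{abstract}

\section{Introduction}\label{section1}

An ideal incompressible fluid filling a compact Riemannian manifold $M$ without boundary has a velocity governed by the Euler equation
\begin{equation}\label{euler}
\partial_tu_t+\nabla_{u_t}u_t=-\nabla p,\qquad \Div u_t=0 .
\end{equation}
Arnold \cite{Arnold} recognized in \eqref{euler} the equation of geodesics on the group of volume preserving diffeomorphisms. Brenier \cite{Brenier} replaced curves in this group by random paths in $M$ that are uniformly distributed at each time. For such a path of least action, the joint law of time, position and velocity is a measure-valued solution of \eqref{euler}, of the kind introduced by DiPerna and Majda \cite{DM}.

\vskip 2mm
For a viscous fluid one must choose a Laplacian on vector fields. The choice advocated by Ebin and Marsden \cite{EM} is built from the deformation tensor:
\begin{equation}\label{def}
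\langle(\Def w)X,Y\rangle=\tfrac12\bigl(\langle\nabla_Xw,Y\rangle+\langle X,\nabla_Yw\rangle\bigr),
\qquad \hat\square=2\Def^*\Def .
\end{equation}
With viscosity $\nu>0$, it leads to the Navier-Stokes equation
\begin{equation}\label{NS}
\partial_tu_t+\nabla_{u_t}u_t+\nu\,\hat\square u_t=-\nabla p,\qquad \Div u_t=0 .
\end{equation}

Stochastic action principles for viscous fluids go back to \cite{NYZ,Yasue}. In them the particles diffuse, and their drift plays the part of the velocity. Principles for stochastic flows were obtained by Cipriano and Cruzeiro \cite{CC} on the two-dimensional torus and by Arnaudon and Cruzeiro \cite{AC} on manifolds. Arnaudon, Cruzeiro and Fang \cite{ACF} then dropped the flow property. Their main result, Theorem 2.10 of \cite{ACF}, states that an incompressible $\nu$-Brownian semimartingale is critical for the mean kinetic energy if and only if it solves \eqref{NS} in the DiPerna-Majda sense. It is Theorem \ref{main} below.

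\vskip 2mm
The proofs known to us follow one route. It\^o's formula for maps between manifolds expresses the perturbed drift through the tension field of the perturbation. This expression is differentiated covariantly in the perturbation parameter, and exchanging the order of the derivatives produces a curvature term. The result is $\Delta w+\Ric w$, which a Weitzenb\"ock type formula identifies with $-\hat\square w$. The curvature computation is carried out in \cite{ACF}. The more concise calculation in \cite[Section 2]{AC}, written for smooth drifts, quotes its outcome as a commutation formula.

The purpose of this note is to show that all these steps can be avoided. A volume preserving diffeomorphism $\phi$ turns the Laplacian on functions into $\Div(a\nabla\,\cdot\,)$, where $a=d\phi\,d\phi^*$. Hence the It\^o correction to the drift is exactly $\nu\Div a$. For the flow $\phi_s$ of a vector field $w$ we have $a=\Id+2s\Def w+O(s^2)$, so that $\hat\square=-2\Div\Def$ appears in the form in which it was defined. The remainder is controlled by the energy, which also justifies differentiating under the expectation.

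\vskip 2mm
The two geometric facts just used are classical. The first is a case of the Piola identity \cite{MH,KS}, and is the usual way of writing advection-diffusion in Lagrangian coordinates \cite{Thiffeault,KK}. The second says that $2\Def w$ is the Lie derivative of the metric \cite{MH}; its bearing on the choice of $\hat\square$ is discussed in \cite{Fang,WB}. Our contribution is to use them to compute the variation of the stochastic energy. Both are proved below.

\vskip 2mm
Section \ref{section2} describes the paths and their perturbations, and computes the perturbed drift. Section \ref{section3} contains the theorem and its consequence for weak solutions.

\section{Stochastic paths and volume preserving perturbations}\label{section2}

From now on $M$ is a compact connected Riemannian manifold without boundary, $dx$ is its normalized volume, and $\nabla$ is the Levi-Civita connection. Symmetric $2$-tensors are viewed as symmetric endomorphisms of $TM$. For a field $a$ of such tensors, put $\Div a=\sum_i(\nabla_{e_i}a)e_i$, with $(e_i)$ an orthonormal basis. The Leibniz rule gives, for every vector field $X$,
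\begin{equation}\label{leibniz}
\Div(aX)=\langle\Div a,X\rangle+\tr(a\Def X).
\end{equation}
Integrating over $M$ shows that $\Def^*=-\Div$, so
\begin{equation}\label{box}
\hat\square w=-2\Div\Def w .
\end{equation}
Note also that $\Def\nabla f$ is the Hessian $\nabla^2f$.

\vskip 2mm
Processes are indexed by $[0,T]$ and defined on a filtered probability space satisfying the usual conditions. The starting point is random, so $\E$ includes the average over it.

A continuous semimartingale $\xi$ in $M$ has {\it drift} $D_t\xi=b_t\in T_{\xi_t}M$ and {\it covariance} $A_t$, a symmetric endomorphism of $T_{\xi_t}M$, if $b$ and $A$ are progressively measurable, almost surely integrable in time, and
\begin{equation}\label{drift}
f(\xi_t)-f(\xi_0)-\int_0^t\Bigl(\langle b_r,\nabla f(\xi_r)\rangle+\tfrac12\tr\bigl(A_r\nabla^2f(\xi_r)\bigr)\Bigr)dr
\end{equation}
is a local martingale for each $f\in C^\infty(M)$. This determines $b$ and $A$ almost everywhere: let $f$ run over a countable $C^2$-dense set, and recall that the gradient and Hessian at a point can be prescribed freely.

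\begin{remark}
This is the usual drift, the one used in \cite{AC,ACF}, where it is introduced through the finite variation part of the It\^o differential $\delta\xi$. Indeed, \eqref{drift} applied to products shows that the bracket of $f(\xi)$ and $k(\xi)$ is $\int\langle A\nabla f,\nabla k\rangle\,dt$. The formula $d(f(\xi))=\langle\nabla f,\delta\xi\rangle+\frac12\nabla^2f(d\xi,d\xi)$ (see \cite{Emery}) then identifies that finite variation part with $b_t\,dt$.
\end{remark}

Following \cite{ACF}, a semimartingale $g$ is called {\it $\nu$-Brownian} if it has a drift $u_t=D_tg$ and its covariance is $2\nu\,\Id$. It is called {\it incompressible} if every $g_t$ has law $dx$. The class of semimartingales with both properties is denoted by $\mathcal S_\nu$. The drift may depend on the whole past.

\begin{example}
If $V_t$ is a smooth time-dependent vector field with $\Div V_t=0$, the diffusion with generator $\nu\Delta+V_t$ and initial law $dx$ belongs to $\mathcal S_\nu$, and $D_tg=V_t(g_t)$.
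\end{example}

\begin{definition}
The {\it mean kinetic energy} of $g$ is
\begin{equation}\label{energy}
S(g)=\frac12\,\E\int_0^T|D_tg|^2\,dt .
\end{equation}
\end{definition}

Let $g$ be $\nu$-Brownian with $S(g)<\infty$. Then \eqref{drift} extends to time-dependent functions $F\in C^1([0,T];C^2(M))$ in the standard way:
\begin{equation}\label{ito}
F_t(g_t)-F_0(g_0)-\int_0^t\bigl(\partial_rF_r+\nu\Delta F_r+\langle u_r,\nabla F_r\rangle\bigr)(g_r)\,dr
\end{equation}
is a martingale. For $F_t(x)=\beta(t)f(x)$ this is the product rule. Sums of such functions are dense, and \eqref{ito} is bounded by $C\|F\|(1+\int_0^T|u_r|\,dr)$, which is integrable; so the general case follows.

\vskip 2mm
{\it Perturbation of the paths.} Let $w$ be a smooth vector field with $\Div w=0$, and let $\alpha\in C^1_c(]0,T[)$. The variations of \cite{ACF} are
\begin{equation}\label{pert}
g^\ee_t=\Psi^t_\ee(g_t),\qquad\text{where}\quad
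\frac{d}{d\ee}\Psi_\ee^t=\alpha(t)\,w(\Psi_\ee^t),\quad \Psi_0^t=\mathrm{id}.
\end{equation}
If $(\phi_s)_{s\in\mathbb R}$ is the flow of $w$, then $\Psi_\ee^t=\phi_{\ee\alpha(t)}$. Each $\phi_s$ preserves $dx$, because $\Div w=0$. Define a smooth field $a_s$ of symmetric endomorphisms, the left Cauchy-Green tensor of $\phi_s$, by
\begin{equation}\label{as}
a_s(\phi_s(x))=d\phi_s(x)\,d\phi_s(x)^*,
\end{equation}
where the star denotes the adjoint.

\begin{prop}\label{prop}
Let $g$ be $\nu$-Brownian, with drift $u$ and finite energy. Writing $s=\ee\alpha(t)$, the semimartingale $g^\ee$ has covariance $2\nu\,a_s(g_t^\ee)$ and drift
\begin{equation}\label{newdrift}
D_tg^\ee=d\phi_s(g_t)\,u_t+\bigl(\ee\alpha'(t)\,w+\nu\Div a_s\bigr)(g^\ee_t).
\end{equation}
\end{prop}

\noindent{\bf Proof.} Let $f,k\in C^\infty(M)$. By the chain rule,
$\langle\nabla(f\circ\phi_s),\nabla(k\circ\phi_s)\rangle=\langle a_s\nabla f,\nabla k\rangle\circ\phi_s$.
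Green's formula and the invariance of $dx$ give
\[
\int_M\Delta(f\circ\phi_s)\,(k\circ\phi_s)\,dx=-\int_M\langle a_s\nabla f,\nabla k\rangle\,dx
=\int_M\bigl(k\,\Div(a_s\nabla f)\bigr)\circ\phi_s\,dx .
\]
As $k$ is arbitrary, we obtain, using \eqref{leibniz},
\[
\Delta(f\circ\phi_s)=\Div(a_s\nabla f)\circ\phi_s
=\bigl(\langle\Div a_s,\nabla f\rangle+\tr(a_s\nabla^2f)\bigr)\circ\phi_s .
\]
Now take $F_t=f\circ\phi_{\ee\alpha(t)}$ in \eqref{ito}. Then $F_t(g_t)=f(g_t^\ee)$, and the integrand at time $t$ is
\[
\bigl\langle \ee\alpha'(t)w+\nu\Div a_s+d\phi_s(g_t)u_t,\ \nabla f\bigr\rangle+\nu\tr(a_s\nabla^2f),
\]
the fields being evaluated at $g_t^\ee$. Comparison with \eqref{drift} gives the result. $\square$

\section{Critical paths and the Navier-Stokes equation}\label{section3}

We call $g$ a {\it critical point} of $S$ if $\frac{d}{d\ee}S(g^\ee)|_{\ee=0}=0$ for every variation \eqref{pert}. As in \cite{ACF}, both this notion and the following one concern paths of finite energy.

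\begin{definition}
The probability measure $\mu$ on $[0,T]\times TM$ associated with $g$ is the law of $(t,g_t,D_tg)$ when $t$ is chosen uniformly in $[0,T]$:
\begin{equation}\label{mu}
\int h(t,x,v)\,d\mu=\frac1T\,\E\int_0^Th(t,g_t,D_tg)\,dt .
\end{equation}
\end{definition}

\begin{thm}[Arnaudon, Cruzeiro and Fang]\label{main}
Let $g\in\mathcal S_\nu$ have finite energy. The following are equivalent.
\begin{enumerate}
\item[(i)] $g$ is a critical point of $S$.
\item[(ii)] $\mu$ is a DiPerna-Majda solution of \eqref{NS}: for each $\alpha\in C^1_c(]0,T[)$ and each smooth divergence free vector field $w$,
\begin{equation}\label{DM}
\int\bigl\langle v,\ \alpha'(t)\,w+\alpha(t)\,\nabla_vw-\nu\,\alpha(t)\,\hat\square w\bigr\rangle\,d\mu(t,x,v)=0 .
\end{equation}
\end{enumerate}
\end{thm}

\noindent{\bf Proof.} Fix $\alpha$ and $w$, let $|\ee|\le1$ and write $s=\ee\alpha(t)$. All the tensor fields below are smooth in $(s,x)$ and $M$ is compact. Thus their Taylor remainders in $s$ are uniform on $M$, together with their space derivatives, and the constants in $O(\cdot)$ depend only on $M,\nu,\alpha,w$.

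The tensor $c_s=d\phi_s^*\,d\phi_s$ represents the pull-back of the metric by $\phi_s$. Its derivative at $s=0$ is therefore the Lie derivative of the metric,
\[
w\langle X,Y\rangle-\langle[w,X],Y\rangle-\langle X,[w,Y]\rangle
=\langle\nabla_Xw,Y\rangle+\langle X,\nabla_Yw\rangle .
\]
Since $d\phi_{-s}(\phi_s(x))$ is the inverse of $d\phi_s(x)$, we also have $a_s=(c_{-s})^{-1}$. Hence
\begin{equation}\label{taylor}
c_s=\Id+2s\Def w+O(s^2),\qquad a_s=\Id+2s\Def w+O(s^2).
\end{equation}
By \eqref{box}, $\Div a_s=-s\,\hat\square w+O(s^2)$, so \eqref{newdrift} becomes
\[
D_tg^\ee=d\phi_s(g_t)\,u_t+\ee Z_t(\phi_s(g_t))+O(\ee^2),
\qquad Z_t=\alpha'(t)\,w-\nu\,\alpha(t)\,\hat\square w .
\]
Expand the square. Using \eqref{taylor} and $d\phi_s^*(Z_t\circ\phi_s)=Z_t+O(\ee)$, we get, with all fields evaluated at $g_t$,
\begin{align*}
|D_tg^\ee|^2&=\langle c_su_t,u_t\rangle+2\ee\bigl\langle u_t,d\phi_s^*(Z_t\circ\phi_s)\bigr\rangle+O(\ee^2)(1+|u_t|)\\
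&=|u_t|^2+2\ee\bigl\langle u_t,\ \alpha(t)\nabla_{u_t}w+Z_t\bigr\rangle+O(\ee^2)(1+|u_t|^2).
\end{align*}
Integrate in $t$ and take expectations. If $I(\alpha,w)$ denotes the left side of \eqref{DM}, the result is
\begin{equation}\label{expansion}
S(g^\ee)=S(g)+\ee\,T\,I(\alpha,w)+O(\ee^2)\bigl(1+S(g)\bigr).
\end{equation}
So $\ee\mapsto S(g^\ee)$ is differentiable at $0$, with derivative $T\,I(\alpha,w)$. The equivalence of (i) and (ii) follows. $\square$

\vskip 2mm
When the drift is a function of time and position, we recover ordinary weak solutions.

\begin{thm}\label{weak}
Let $g\in\mathcal S_\nu$ satisfy $D_tg=V_t(g_t)$, where $V$ is a deterministic time-dependent vector field, square integrable on $[0,T]\times M$. Then $\Div V=0$ in the sense of distributions, and $g$ is a critical point of $S$ if and only if
\begin{equation}\label{weakNS}
\int_0^T\!\!\int_M\bigl\langle V_t,\ \alpha'(t)\,w+\alpha(t)\,\nabla_{V_t}w-\nu\,\alpha(t)\,\hat\square w\bigr\rangle\,dx\,dt=0
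\end{equation}
for all $\alpha$ and $w$ as in Theorem \ref{main}.
\end{thm}

\noindent{\bf Proof.} Each $g_t$ has law $dx$. Hence $S(g)=\frac12\|V\|_{L^2}^2<\infty$, and $\mu$ is the image of $T^{-1}dt\,dx$ under $(t,x)\mapsto(t,x,V_t(x))$. Thus \eqref{DM} reduces to \eqref{weakNS}. Taking expectations in \eqref{ito} with $F_t=f$ gives $\int_0^t\!\int_M\langle V_r,\nabla f\rangle\,dx\,dr=0$ for all $t$ and $f$, that is, $\Div V=0$. $\square$

\vskip 2mm
This is the variational assertion of \cite[Theorem 2.11]{ACF}. That theorem also constructs $g$ from a Sobolev field $V$, a separate question which we do not treat.

\begin{remark}
The proof of Theorem \ref{main} uses the invariance of $dx$ under the perturbation, but never the incompressibility of $g$. The expansion \eqref{expansion} therefore holds for every $\nu$-Brownian semimartingale of finite energy.
\end{remark}

\begin{remark}
A second family of variations, coming from \cite{CC,AC}, is considered in \cite{ACF}. It is defined by $\partial_t\Phi^\ee_t=\ee\alpha'(t)\,w(\Phi_t^\ee)$ and $\Phi^\ee_0=\mathrm{id}$. Since $\alpha(0)=0$, the solution is $\Phi_t^\ee=\phi_{\ee\alpha(t)}=\Psi_\ee^t$. The two families coincide, so Theorem \ref{main} covers both.
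\end{remark}

\end{document}
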